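\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity and negative chemotaxis]{Singular limits of traveling waves with negative chemotaxis via monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griette, Henderson, and Turanova proved that Fisher-KPP (FKPP) fronts with repulsive chemotaxis converge, in two asymptotic regimes, to fronts of a porous medium equation and of a hyperbolic Keller-Segel equation, and they deduced bounds on the minimal speed. We give short, self-contained proofs of these theorems. The main point is that every front is monotone, for all values of the parameters. It follows that the gradient of the chemical is bounded by the wave speed, and both limits are then obtained from Helly's theorem. No entropy, oscillation, or exponential decay estimate is needed. We also recover their partially matching upper bounds, using Schauder's theorem and one weighted identity.
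\end{abstract}

\maketitle

\section{Introduction}

This note is about invasion fronts for the FKPP-Keller-Segel system
\[
	U_t+\chi(UV_x)_x=U_{xx}+U(1-U),\qquad V-dV_{xx}=U,
\]
with $d>0$ and $\chi<0$. The population $U$ produces a chemical $V$ and moves away from it, and the question is how much this repulsion accelerates an invasion. Given a front with speed $\bar c$, measure space in units of $\sqrt{|\chi|}$ and set
\[
	c=\frac{\bar c}{\sqrt{|\chi|}},\qquad \sigma=\frac1{|\chi|},\qquad \nu=\frac{d}{|\chi|}.
\]
The profiles $u$ and $v$ of $U$ and $V$ then satisfy
\be\label{e.tw}\tag{TW}
	\sigma u''+\big((c+v')u\big)'+u(1-u)=0,\qquad v-\nu v''=u\qquad\text{in }\R.
\ee
A \emph{traveling wave} of~\eqref{e.tw} is a classical solution $(c,u,v)$ with $u\geq0$, $v$ bounded, $u(-\infty)=1$, and $u(+\infty)=0$. The infimum of the speeds of such waves is denoted by $c^*_{\sigma,\nu}$.

Griette, Henderson, and Turanova~\cite{GHT} studied two singular limits of~\eqref{e.tw}. In the \emph{porous medium regime} $(\sigma,\nu)\to(\eps,0)$, with $\eps\geq0$, they showed that waves converge to those of
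\be\label{e.pm}\tag{PME}
	\eps u''+\big((c+u')u\big)'+u(1-u)=0.
\ee
In the \emph{hyperbolic regime}, where $\sigma\to0$ and $\nu$ has a positive limit, they obtained
\be\label{e.hyp}\tag{HYP}
	\big((c+v')u\big)'+u(1-u)=0,\qquad v-\nu v''=u.
\ee
In both regimes $c^*_{\sigma,\nu}$ stays away from zero, so that $\bar c$ grows at least like $\sqrt{|\chi|}$. Our purpose is to give a simpler proof of these results.

\subsection*{Heuristics and summary of main results}
The difficulty in both limits is compactness. Suppose, however, that $u$ is known to be nonincreasing. Integrating~\eqref{e.tw} from $x$ to $+\infty$ gives
\[
	(c+v')u=\int_x^\infty u(1-u)\dd y-\sigma u'>0,
\]
so $-c<v'\leq0$. Thus the $u$'s are compact by Helly's theorem and the $v$'s by the Arzel\`a-Ascoli theorem, whatever $\sigma$ and $\nu$ are. It remains to prove monotonicity. Although~\eqref{e.tw} has no comparison principle, this takes only a short ODE argument, provided that one treats $v$ first and $u$ second.

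The results are as follows.
\begin{description}
\item[Proposition~\ref{p.monotone}] Every traveling wave of~\eqref{e.tw} is monotone. This is the new ingredient.
\item[Theorems~\ref{t.pm} and~\ref{t.hyp}] Convergence of the waves, and lower bounds on the speed, in the two regimes. These are the main theorems, \cite[Theorems 2.1 and 2.5]{GHT}.
\item[Theorems~\ref{t.upper.hyp} and~\ref{t.upper.pm}] Discontinuous waves of~\eqref{e.hyp} arise as limits, and converge to the sharp wave of~\eqref{e.pm}. These are \cite[Theorems 2.6 and 2.8]{GHT}.
\end{description}
Numbering in~\cite{GHT} refers to the arXiv version. No result of that paper is used in our proofs.

\section{Background and main results}

\subsection{Preliminaries}
If $u$ is bounded, the only bounded solution of $v-\nu v''=u$ is $v=\cK_\nu*u$, where $\cK_\nu(x)=e^{-|x|/\sqrt\nu}/(2\sqrt\nu)$. Differentiating this formula gives
\be\label{e.kernel}
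	v(x)\pm\sqrt\nu\,v'(x)=\int_0^\infty e^{-s}\,u(x\pm\sqrt\nu\,s)\dd s.
\ee
In particular, if $u$ has limits at $\pm\infty$, then $v$ has the same limits and $v'(\pm\infty)=0$. Waves of~\eqref{e.tw} are smooth, and the first equation can be expanded as
\be\label{e.tw2}
	\sigma u''+(c+v')u'=\frac u\nu\big((1+\nu)u-\nu-v\big).
\ee
We use the following elementary fact several times.
\begin{itemize}
\item[(U)] If nonincreasing functions $f_n:\R\to[0,1]$ converge pointwise to a continuous $f$ with $f(-\infty)=1$ and $f(+\infty)=0$, then they converge uniformly on $\R$.
\end{itemize}

A traveling wave of~\eqref{e.pm} is a distributional solution $u\in H^1_{\rm loc}$ with $0\leq u\leq 1$, $u(-\infty)=1$, and $u(+\infty)=0$. The classical theory also asks that $u$ be smooth and strictly decreasing where it is positive. Our limits have this property, so either convention may be used. The minimal speed is known~\cite{Aronson,KSI}:
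\be\label{e.cpm}
	c^*_{{\rm pm},\eps}=\inf_{0<\lambda<\sqrt2}\Big(\eps\lambda+\frac1\lambda\Big)
	=\begin{cases}\frac1{\sqrt2}+\sqrt2\,\eps&\text{if }\eps<1/2,\\ 2\sqrt\eps&\text{if }\eps\geq1/2.\end{cases}
\ee
This value is needed only in Corollary~\ref{c.speeds}.

For~\eqref{e.hyp} we follow \cite[Definition 2.2]{GHT}. Let $c\geq0$, $0\leq u\in L^\infty$, and $v\in W^{2,\infty}$, and set
\[
	\cZ=\{x: c+v'(x)=0\}.
\]
The triple $(c,u,v)$ is a solution if the second equation holds almost everywhere, $u$ is $C^1$ and satisfies the first equation on $\cZ^c$, and $u\,((1+\nu)u-\nu-v)=0$ in the interior of $\cZ$. It is a traveling wave if also $u(-\infty)=1$ and $u(+\infty)=0$. The infimum of the speeds of these waves is $c^*_{{\rm hyp},\nu}$.

\subsection{Monotonicity}
\begin{proposition}\label{p.monotone}
Let $\sigma,\nu>0$. Every traveling wave of~\eqref{e.tw} satisfies $0<u<1$ and
\be\label{e.bounds}
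	u'\leq0,\qquad -c<v'<0,\qquad |u-v|\leq\sqrt\nu\,|v'|\leq c\sqrt\nu.
\ee
Moreover,
\be\label{e.speed}
	c=\int_\R u(1-u)\dd x\qquad\text{and}\qquad c\,(c+\sqrt\nu)\geq\frac16.
\ee
\end{proposition}

For comparison, when $c$ is bounded the estimates of~\cite{GHT} control $v$ in $C^{1/2}$ and give $|u-v|=O(\nu^{1/8})$. The last inequality in~\eqref{e.speed} shows directly that the limiting speeds in both regimes are positive.

\subsection{The porous medium regime}
\begin{theorem}\label{t.pm}
Let $\eps\geq0$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\liminf_{(\sigma,\nu)\to(\eps,0)}c^*_{\sigma,\nu}\geq c^*_{{\rm pm},\eps}$.
\item Let $(c_n,u_n,v_n)$ be traveling waves of~\eqref{e.tw} with parameters $(\sigma_n,\nu_n)\to(\eps,0)$. Assume that $\sup c_n<\infty$ and $u_n(0)=\delta\in(0,1)$. Then there is a traveling wave $(c,u)$ of~\eqref{e.pm} such that, along a subsequence,
\[
	c_n\to c,\qquad u_n,v_n\to u\ \text{ uniformly on }\R,\qquad v_n'\to u'\ \text{ weak-$*$ in }L^\infty.
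\]
In particular, $v_n\rightharpoonup u$ in $H^1_{\rm loc}$.
\end{enumerate}
\end{theorem}

\subsection{The hyperbolic regime}
\begin{theorem}\label{t.hyp}
Let $\nu>0$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\liminf_{(\sigma,\tilde\nu)\to(0,\nu)}c^*_{\sigma,\tilde\nu}\geq c^*_{{\rm hyp},\nu}$.
\item Let $(c_n,u_n,v_n)$ be traveling waves of~\eqref{e.tw} with parameters $(\sigma_n,\nu_n)\to(0,\nu)$. Assume that $\sup c_n<\infty$ and $u_n(0)=\delta\in(0,1)$. Then there is a traveling wave $(c,u,v)$ of~\eqref{e.hyp}, with $c>0$ and $u,v$ nonincreasing, such that, along a subsequence,
\begin{itemize}
\item $c_n\to c$;
\item $v_n\to v$ weak-$*$ in $W^{2,\infty}$ and strongly in $W^{1,\infty}(\R)$;
\item $u_n\to u$ and $v_n\to v$ in $C^k_{\rm loc}(\cZ^c)$ for every $k$.
\end{itemize}
Either $\cZ$ is empty and $u>0$, or $\cZ$ is a single point $\omega$. In the second case, $u>0$ on $(-\infty,\omega)$, $u=0$ on $(\omega,\infty)$, and $u(\omega^-)=(\nu+v(\omega))/(1+\nu)$.
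\end{enumerate}
\end{theorem}

In~\cite{GHT}, $\delta$ is taken below $\nu/(1+\nu)$. That restriction is not needed here.

\subsection{Upper bounds on the minimal speed}
\begin{theorem}\label{t.upper.hyp}
Let $(\sigma_n,\nu_n)\to(0,\nu)$ with $\nu>0$. There are nonincreasing traveling waves of~\eqref{e.tw} with these parameters that converge along a subsequence, in the senses listed in Theorem~\ref{t.hyp}, to a nonincreasing traveling wave of~\eqref{e.hyp} with $\cZ=\{0\}$.
\end{theorem}

\begin{theorem}\label{t.upper.pm}
For each $\nu>0$, let $(c_\nu,u_\nu,v_\nu)$ be any wave of~\eqref{e.hyp} obtained as a limit as in Theorem~\ref{t.upper.hyp}. As $\nu\to0$, we have $c_\nu\to1/\sqrt2$ and $u_\nu\to(1-e^{x/\sqrt2})_+$ uniformly on $\R$.
\end{theorem}

The limit is the minimal speed wave of~\eqref{e.pm} with $\eps=0$.

\begin{corollary}\label{c.speeds}
For all $\eps\geq0$ and $\nu>0$,
\[
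	\lim_{(\sigma,\tilde\nu)\to(\eps,0)}c^*_{\sigma,\tilde\nu}=c^*_{{\rm pm},\eps}
	\qquad\text{and}\qquad
	\limsup_{(\sigma,\tilde\nu)\to(0,\nu)}c^*_{\sigma,\tilde\nu}\leq\frac1{2\sqrt\nu}.
\]
\end{corollary}

The first limit is stated in \cite[Corollary 2.9]{GHT} for $\eps=0$. Our construction gives it for every $\eps$.

\subsection{Related work}
The theorems above are due to Griette, Henderson, and Turanova. Their proof in the porous medium regime combines an entropy identity, a factorization of $\cK_\nu$ through a Bessel function, and a decay of oscillations estimate. In the hyperbolic regime they use a uniform exponential decay estimate, a separate strong convergence argument on $\cZ$, and a classification of all solutions of~\eqref{e.hyp}. Proposition~\ref{p.monotone} makes these steps unnecessary. We do not reprove their results on \emph{arbitrary} solutions of~\eqref{e.hyp} \cite[Propositions 2.3 and 2.4]{GHT}, since the theorems require information only on limits of~\eqref{e.tw}.

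We keep three of their ideas: reading the sign of~\eqref{e.tw2} at extrema of $u$, which goes back to Henderson~\cite{Henderson}; the derivative bound in Step 2 of Section~\ref{s.hyp}; and the inequality~\eqref{e.edge}. See \cite[Lemmas 3.2, 6.1, and 7.6]{GHT}.

Several results on monotonicity precede ours. Henderson \cite[Lemma 2.3]{Henderson} showed that every wave is monotone once it has dropped below $2\nu/(2\nu+1)$. Particular monotone waves are constructed in~\cite{GHT}, by Fu, Griette, and Magal~\cite{FGM} for~\eqref{e.hyp}, and by Shen~\cite{Shen} for all speeds above an explicit threshold. Shen also mentions work in progress of Z.-A.~Wang and collaborators on monotonicity and stability, which we have not seen. The convergence theorems concern all waves, and we have not found a proof in the literature that all waves are monotone.

Avery, Holzer, and Scheel~\cite{AHS} use geometric singular perturbation theory to construct the selected fronts for small $\nu$ and to expand their speeds. Their results are finer than ours, but require $\sigma$ to stay away from $0$. Finally, the construction of waves on a slab, with the speed fixed by a normalization, is classical~\cite{BNS} and is also used in~\cite{GHT}. Exponentially weighted integrals are a standard tool for estimating front speeds; see, e.g.,~\cite{LMN}.

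\section{Monotonicity and compactness}

\subsection{Proof of Proposition~\ref{p.monotone}}
We begin with a calculus lemma, which is used again in Section~\ref{s.upper}.

\begin{lemma}\label{l.calculus}
Let $I$ be an open interval, and let $w:I\to[0,1]$ be continuous, with limit $1$ at the left end of $I$ and limit $0$ at the right end. Suppose that there is a nonincreasing function $g$ such that $w\geq g$ at each local minimum of $w$ and $w\leq g$ at each local maximum. Then $w$ is nonincreasing.
\end{lemma}

\begin{proof}
Suppose that $y_1<y_2$ and $w(y_1)<w(y_2)$. The minimum of $w$ to the left of $y_2$ is attained at some $x_1\in I$ with $x_1<y_2$. The maximum of $w$ to the right of $x_1$ is attained at some $x_2\in I$ with $x_2>x_1$. Then $g(x_1)\leq w(x_1)<w(x_2)\leq g(x_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.monotone}]
A zero of $u$ would be a double zero, so $u>0$ by ODE uniqueness. If $u\geq1$ somewhere, then $u$ attains its maximum. At that point $u\geq1$ and $v<u$, so~\eqref{e.tw2} gives $u''>0$, which is impossible. Hence $0<u,v<1$. Using~\eqref{e.tw2} again, we see that
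\be\label{e.crit}
	u''<0\quad\text{at every point where $u'=0$ and $u\leq v$.}
\ee

\smallskip\noindent\textbf{Step 1: $v'<0$.}
Suppose that $v'(y)\geq0$ for some $y$. Since $v(-\infty)=1>v(y)$, the minimum $m$ of $v$ over $(-\infty,y]$ is attained, at a point $x_0$ where $v'(x_0)=0$ and $v''(x_0)\geq0$. The last inequality means that $u(x_0)\leq v(x_0)=m$.

We derive a contradiction using only~\eqref{e.crit}, the equation $v-\nu v''=u$, and the fact that $u-v\to0$ at $\pm\infty$. All three are preserved by reflection about $x_0$, so we may assume that $u'(x_0)\leq0$. By~\eqref{e.crit}, $u'<0$ just to the right of $x_0$. Let $(x_0,x_1)$ be the maximal interval on which $u'<0$. On this interval $u<m$, so variation of constants gives
\[
	v(x)-m=\frac1{\sqrt\nu}\int_{x_0}^x\sinh\Big(\frac{x-s}{\sqrt\nu}\Big)\big(m-u(s)\big)\dd s>0.
\]
Therefore $v-u>m-u$ on $(x_0,x_1)$, and $m-u$ is positive and increasing there. As $v-u\to0$ at infinity, $x_1$ must be finite. Then $u'(x_1)=0$ and $u(x_1)<v(x_1)$, so $u''(x_1)<0$ by~\eqref{e.crit}. This is incompatible with $u'<0$ on $(x_0,x_1)$.

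\smallskip\noindent\textbf{Step 2: $u'\leq0$.}
By Step 1, $g=(\nu+v)/(1+\nu)$ is decreasing. By~\eqref{e.tw2}, $u\geq g$ at local minima of $u$ and $u\leq g$ at local maxima. Lemma~\ref{l.calculus} applies.

\smallskip\noindent\textbf{Step 3: the estimates.}
The flux $J=\sigma u'+(c+v')u$ satisfies $J'=-u(1-u)<0$. By the mean value theorem, $u'\to0$ along some sequences tending to $\pm\infty$. Hence $J(-\infty)=c$ and $J(+\infty)=0$. It follows that $c=\int u(1-u)$ and that
\[
	(c+v')u=J-\sigma u'>0,
\]
so $v'>-c$. Since $u$ is nonincreasing,~\eqref{e.kernel} gives $v+\sqrt\nu\,v'\leq u\leq v-\sqrt\nu\,v'$. This proves~\eqref{e.bounds}. Finally, $s\mapsto s(1-s)$ is $1$-Lipschitz on $[0,1]$, and so
\[
	\frac16=\int v(1-v)|v'|\dd x\leq c\int v(1-v)\dd x\leq c\int\big(u(1-u)+\sqrt\nu\,|v'|\big)\dd x=c\,(c+\sqrt\nu).\qedhere
\]
\end{proof}

\subsection{Passing to the limit}
One lemma covers both regimes.

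\begin{lemma}\label{l.compact}
Let $(c_n,u_n,v_n)$ be traveling waves of~\eqref{e.tw} with parameters $(\sigma_n,\nu_n)\to(\eps,\nu)\in[0,\infty)^2$. Assume that $\sup c_n<\infty$ and $u_n(0)=\delta\in(0,1)$. Along a subsequence, $c_n\to c>0$, $u_n\to u$ pointwise, $v_n\to v$ uniformly, and $v_n'\to v'$ weak-$*$ in $L^\infty$. The functions $u$ and $v$ are nonincreasing, tend to $1$ at $-\infty$ and to $0$ at $+\infty$, and satisfy
\be\label{e.limit.bounds}
	-c\leq v'\leq0,\qquad |u-v|\leq c\sqrt\nu,\qquad c\,(c+\sqrt\nu)\geq\tfrac16.
\ee
In the sense of distributions, $v-\nu v''=u$ and
\be\label{e.flux}
	\eps u'+(c+v')u=F,\qquad\text{where}\quad F(x)=\int_x^\infty u(1-u)\dd y.
\ee
\end{lemma}

\begin{proof}
By Proposition~\ref{p.monotone} and the theorems of Helly and Arzel\`a-Ascoli, we can extract a subsequence with $c_n\to c$, $u_n\to u$ pointwise, $v_n\to v$ locally uniformly, and $v_n'\to v'$ weak-$*$. Monotonicity and~\eqref{e.limit.bounds} are inherited by the limit, and they give $c>0$.

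By Fatou's lemma, $\int u(1-u)\leq c$, so $u(\pm\infty)\in\{0,1\}$. Since $u(0)=\delta$, we get $u(-\infty)=1$ and $u(+\infty)=0$. The linear equation $v-\nu v''=u$ passes to the limit, so $v=\cK_\nu*u$ if $\nu>0$ and $v=u$ if $\nu=0$. Thus $v$ has the same limits as $u$, and $v_n\to v$ uniformly by (U).

By dominated convergence, $u_n\to u$ in $L^1_{\rm loc}$. Hence $u_n^2\to u^2$ and $u_nv_n'\to uv'$ as distributions, and the first equation of~\eqref{e.tw} passes to the limit. This gives~\eqref{e.flux} up to an additive constant. Testing against a fixed bump function translated to $+\infty$, where $u$ and $F$ tend to zero, shows that the constant vanishes.
\end{proof}

\section{The porous medium scaling regime: proof of Theorem~\ref{t.pm}}\label{s.pm}

\begin{proof}[Proof of (ii)]
Apply Lemma~\ref{l.compact} with $\nu=0$. Then $u=v$ is Lipschitz. Since $\|u_n-v_n\|_\infty\leq c_n\sqrt{\nu_n}\to0$, both $u_n$ and $v_n$ converge to $u$ uniformly. Equation~\eqref{e.flux} reads
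\be\label{e.flux.pm}
	(\eps+u)u'=F-cu,
\ee
and its derivative is~\eqref{e.pm}. So $(c,u)$ is a traveling wave.

It is also a wave in the classical sense. Bootstrapping in~\eqref{e.flux.pm} shows that $u$ is smooth on the interval $\{\eps+u>0\}$, where it solves
\[
	(\eps+u)u''+(c+u')u'+u(1-u)=0.
\]
A zero of $u'$ in this interval is a maximum of $u'$, so $u''=0$ and $u\in\{0,1\}$ there. By ODE uniqueness, $u$ would then equal $0$ or $1$ on the whole interval, contrary to $u(0)=\delta$. Hence $u'<0$ on $\{\eps+u>0\}$.
\end{proof}

\begin{proof}[Proof of (i)]
We may assume that the limit inferior is finite. Choose parameters $(\sigma_n,\nu_n)$ that realize it and waves with $c_n\leq c^*_{\sigma_n,\nu_n}+1/n$, translated so that $u_n(0)=1/2$. By (ii), the limit inferior is the speed of a wave of~\eqref{e.pm}.
\end{proof}

\section{The hyperbolic scaling regime: proof of Theorem~\ref{t.hyp}}\label{s.hyp}

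Part (i) follows from part (ii) as in Section~\ref{s.pm}. To prove (ii), apply Lemma~\ref{l.compact} with $\eps=0$. Since $|v_n''|\leq1/\nu_n$, we have $v_n\to v$ weak-$*$ in $W^{2,\infty}$. The interpolation inequality $\|f'\|_\infty^2\leq4\|f\|_\infty\|f''\|_\infty$ shows that $v_n'\to v'$ uniformly on $\R$.

\smallskip\noindent\textbf{Step 1: the structure of the limit.}
Let $a=c+v'$. This function is continuous and nonnegative, and $a(\pm\infty)=c>0$. By~\eqref{e.flux}, $au=F$ almost everywhere. Taking one-sided limits, and using that $u$ is monotone, we find that $au=F$ everywhere. In particular, $F(-\infty)=c$.

Let $\omega=\sup\{x:u(x)>0\}\in[0,\infty]$. We claim that $F>0$ on $(-\infty,\omega)$. If $F(x)=0$ for some $x<\omega$, then $u=1$ on $(x,\omega)$, and hence on $(-\infty,\omega)$. This gives $F\equiv0$, a contradiction. Therefore $a>0$ and $u=F/a$ on $(-\infty,\omega)$. Thus $u$ is continuous there. Since $F'=-u(1-u)$ and $a'=(v-u)/\nu$, it is smooth there by bootstrapping. If $\omega=\infty$, we conclude that $\cZ=\emptyset$.

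Suppose that $\omega<\infty$. By monotonicity, $F(x)\leq(\omega-x)u(x)$ for $x<\omega$, so
\be\label{e.edge}
	0<c+v'(x)\leq\omega-x\qquad\text{for }x<\omega.
\ee
Hence $a(\omega)=0$. On $(\omega,\infty)$ we have $u=0$ and $a'=v/\nu>0$. Thus $\cZ=\{\omega\}$. To find the jump, let $\ell=u(\omega^-)$. As $x\nearrow\omega$,
\[
	\frac{a(x)}{\omega-x}\to\frac{\ell-v(\omega)}\nu
	\qquad\text{and}\qquad
	\frac{F(x)}{\omega-x}\to\ell(1-\ell).
\]
The first limit gives $\ell\geq v(\omega)>0$. Then $au=F$ gives $\ell-v(\omega)=\nu(1-\ell)$, which is the stated formula.

In both cases $\cZ$ has empty interior, and $u$ is smooth on $\cZ^c$ and satisfies $(au)'=-u(1-u)$ there. So $(c,u,v)$ is a traveling wave of~\eqref{e.hyp}.

\smallskip\noindent\textbf{Step 2: smooth convergence away from $\cZ$.}
It suffices to bound $u_n$ in $C^k_{\rm loc}(\cZ^c)$ for every $k$, since the second equation of~\eqref{e.tw} then bounds $v_n$ in $C^{k+2}_{\rm loc}(\cZ^c)$. The case $k=0$ is known. Assume the bound for $k$, and let $w_n=u_n^{(k+1)}$. Differentiating~\eqref{e.tw2} $k$ times gives
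\[
	\sigma_nw_n'+(c_n+v_n')w_n=R_n,
\]
where $R_n$ is bounded on compact subsets of $\cZ^c$, uniformly in $n$.

Fix $p<q$ and $r>0$ with $[p-r,q+r]\subset\cZ^c$. On this interval, $c_n+v_n'\geq\alpha>0$ for large $n$. The mean value theorem, applied to $u_n^{(k)}$, gives $p_n\in(p-r,p)$ and $q_n\in(q,q+r)$ at which $|w_n|\leq C/r$. The maximum of $|w_n|$ on $[p_n,q_n]$ is attained either at an endpoint or at a point where $w_n'=0$, and in the latter case $|w_n|\leq|R_n|/\alpha$ there. This bounds $w_n$ on $[p,q]$ and completes the proof.\qed

\section{The upper bounds: proof of Theorems~\ref{t.upper.hyp} and~\ref{t.upper.pm}}\label{s.upper}

The main theorems are now proved. The upper bounds come from the following existence result, whose proof is given in Section~\ref{ss.construction}.

\begin{proposition}\label{p.exist}
Let $\sigma,\nu>0$ and $\lambda_\nu=2/\sqrt{2+\nu}$. There is a traveling wave of~\eqref{e.tw} with
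\be\label{e.exist}
	\inf_\R\,(c+v')\leq2\sqrt\sigma
	\qquad\text{and}\qquad
	c\leq\sigma\lambda+\frac1\lambda\quad\text{for all }\lambda\in(0,\lambda_\nu].
\ee
\end{proposition}

\subsection{Consequences of the proposition}

\begin{proof}[Proof of Theorem~\ref{t.upper.hyp}]
Take the waves of Proposition~\ref{p.exist}, translated so that $u_n(0)=1/2$. Their speeds are bounded, so Theorem~\ref{t.hyp} applies. Since $c_n+v_n'\to c+v'$ uniformly,~\eqref{e.exist} gives $\inf(c+v')=0$. The infimum is attained, because $c+v'$ tends to $c>0$ at $\pm\infty$. Hence $\cZ$ is a single point, which we translate to the origin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.speeds}]
As $\tilde\nu\to0$, we have $\lambda_{\tilde\nu}\to\sqrt2$. The first limit therefore follows from~\eqref{e.exist}, \eqref{e.cpm}, and Theorem~\ref{t.pm}. For the second claim, apply Theorem~\ref{t.upper.hyp} to a sequence that realizes the limit superior. The limiting speed is $c=-v'(0)$, which is at most $1/(2\sqrt\nu)$ by~\eqref{e.kernel}.
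\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper.pm}]
The waves satisfy~\eqref{e.limit.bounds}, \eqref{e.flux} with $\eps=0$, and~\eqref{e.edge} with $\omega=0$. Integrating~\eqref{e.edge} over $(-c_\nu,0)$ gives $c_\nu^2/2\leq v_\nu(-c_\nu)\leq1$. By~\eqref{e.limit.bounds}, every sequence $\nu\to0$ thus has a subsequence along which $c_\nu\to c>0$, the functions $u_\nu$ and $v_\nu$ converge locally uniformly to a nonincreasing Lipschitz function $u$, and $v_\nu'\to u'$ weak-$*$. We have $u=0$ on $[0,\infty)$. For almost every $x<0$,
\[
	u'\leq|x|-c\qquad\text{and}\qquad(c+u')u=F,\quad\text{where }F(x)=\int_x^0u(1-u)\dd y.
\]
The inequality shows that $u>0$ on $(-\infty,0)$.

It remains to identify $(c,u)$. This is classical~\cite{Aronson}, and here is a direct argument. Let $\kappa=1/\sqrt2$ and, on $(-\infty,0]$,
\[
	D=cu-F-\kappa u(1-u)=-u\big(u'+\kappa(1-u)\big).
\]
The first expression shows that $D$ is Lipschitz with $D(0)=0$, and the second shows that it is bounded. Differentiating the first and using the second, we get $D'+2\kappa D=(c-\kappa)u'$. Hence
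\[
	e^{2\kappa x}D(x)=(c-\kappa)\int_{-\infty}^xe^{2\kappa y}u'(y)\dd y.
\]
Taking $x=0$ gives $c=\kappa$, and then $D\equiv0$. So $u'=-\kappa(1-u)$ on $(-\infty,0)$, that is, $u=1-e^{\kappa x}$ there. The limit does not depend on the subsequence, and the convergence is uniform by (U).
\end{proof}

\subsection{Constructing a wave: proof of Proposition~\ref{p.exist}}\label{ss.construction}

Let
\[
	\beta=1+\frac1\nu,\qquad\delta=\frac1{2\beta},\qquad M=\sigma\lambda_\nu+\frac1{\lambda_\nu}+1,\qquad L>1+\pi\sqrt{2\sigma}.
\]
Constants below may depend on $\sigma$, $\nu$, and $\lambda$, but not on $L$.

\smallskip\noindent\textbf{Step 1: a solution on the slab.}
Let $X$ be the convex set of continuous nonincreasing functions equal to $1$ on $(-\infty,-L]$ and to $0$ on $[L,\infty)$, with the uniform norm. Given $(c,u)\in[0,M]\times X$, set $v=\cK_\nu*u$ and solve the linear problem
\[
	-\sigma w''-(c+v')w'+2\beta w=h:=u\Big(1+\frac v\nu\Big)+\beta u(2-u),\qquad w(-L)=1,\quad w(L)=0.
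\]
The function $h$ is nonincreasing, and $0\leq h\leq2\beta$. The maximum principle gives $0\leq w\leq1$, and Lemma~\ref{l.calculus} with $g=h/(2\beta)$ shows that $w$ is nonincreasing. So $w$, extended by constants, lies in $X$.

Let $P$ be the nearest point projection of $\R$ onto $[0,M]$. By linear ODE theory, the map
\[
	(c,u)\mapsto\big(P(c+u(0)-\delta),\,w\big)
\]
is a continuous and compact self-map of $[0,M]\times X$. Schauder's theorem gives a fixed point $(c,u)=(c_L,u_L)$. It solves~\eqref{e.tw2}, and hence~\eqref{e.tw}, on $(-L,L)$, and
\be\label{e.dichotomy}
	u(0)\leq\delta\quad\text{if }c<M,\qquad\qquad u(0)\geq\delta\quad\text{if }c>0.
\ee
We have $|u''|\leq C(1+|u'|)$, and each unit interval contains a point where $|u'|\leq1$. By Gr\"onwall's lemma, $\|u\|_{C^2([-L,L])}\leq C$.

\smallskip\noindent\textbf{Step 2: $c>0$.}
Suppose that $c=0$. Then $u\leq\delta$ on $[0,L]$. Since $u'v'\geq0$,~\eqref{e.tw2} gives $\sigma u''+u/2\leq0$ there. Multiplying by $\sin(\pi x/L)$ and integrating, we find
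\[
	\frac{\sigma\pi}Lu(0)+\Big(\frac12-\frac{\sigma\pi^2}{L^2}\Big)\int_0^Lu\sin\frac{\pi x}L\dd x\leq0.
\]
So $u=0$ on $[0,L]$. By ODE uniqueness this contradicts $u(-L)=1$. Hence $c>0$, and~\eqref{e.dichotomy} gives $u\geq\delta$ on $(-\infty,0]$. In particular, for $\lambda>0$,
\be\label{e.mass}
	\int_{-L}^Le^{\lambda x}u\dd x\geq\delta e^{-\lambda}.
\ee

\smallskip\noindent\textbf{Step 3: a weighted identity.}
Multiply the first equation of~\eqref{e.tw} by $e^{\lambda x}$ and integrate by parts. With $J=\sigma u'+(c+v')u$, this gives
\be\label{e.weighted}
	\int_{-L}^Le^{\lambda x}u\,\big(\lambda(c+v')-\sigma\lambda^2-1+u\big)\dd x=\Big[e^{\lambda x}(J-\sigma\lambda u)\Big]_{-L}^L\leq Ce^{-\lambda L},
\ee
because the term at $x=L$ is $\sigma e^{\lambda L}u'(L)\leq0$. Taking $\lambda=1/\sqrt\sigma$ and using~\eqref{e.mass}, we obtain
\be\label{e.first}
	\inf_\R\,(c_L+v_L')\leq2\sqrt\sigma+o(1)\qquad\text{as }L\to\infty.
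\ee

Now let $0<\lambda\leq\lambda_\nu$. This means that $\theta:=1-\nu\lambda^2/4\geq\lambda^2/2$. Write $\langle f,g\rangle=\int_\R e^{\lambda x}fg\dd x$, and let $\|\cdot\|$ be the associated norm. Since $\lambda<2/\sqrt\nu$, and $v$ is a multiple of $e^{-x/\sqrt\nu}$ for $x\geq L$, the following integrations by parts are justified. First, $\frac\lambda2\|v\|^2=-\langle v,v'\rangle$, so $\|v'\|\geq\frac\lambda2\|v\|$. Next, using $u=v-\nu v''$,
\[
	\langle u,v\rangle=\Big(1-\frac{\nu\lambda^2}2\Big)\|v\|^2+\nu\|v'\|^2\geq\theta\|v\|^2,
\]
so $\|u\|\geq\theta\|v\|$. Finally,
\[
	-\lambda\langle u,v'\rangle=\frac{\lambda^2}2\big(\|v\|^2-\nu\|v'\|^2\big)\leq\frac{\lambda^2}2\,\theta\|v\|^2\leq\theta^2\|v\|^2\leq\|u\|^2.
\]
Thus $\int_\R e^{\lambda x}u(\lambda v'+u)\dd x\geq0$. The part of this integral outside $(-L,L)$ is $O(e^{-\lambda L})$. By~\eqref{e.weighted} and~\eqref{e.mass}, it follows that
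\be\label{e.second}
	c_L\leq\sigma\lambda+\frac1\lambda+o(1)\qquad\text{as }L\to\infty.
\ee
In particular, $c_L<M$ for large $L$, and then $u_L(0)=\delta$ by~\eqref{e.dichotomy}.

\smallskip\noindent\textbf{Step 4: the limit $L\to\infty$.}
By the $C^2$ bound and the equation, a subsequence of $(c_L,u_L,v_L)$ converges, locally in $C^2$, to a solution $(c,u,v)$ of~\eqref{e.tw} with $u$ nonincreasing, $u(0)=\delta$, and $v=\cK_\nu*u$. The integrals $\int u_L(1-u_L)=J(-L)-J(L)$ are bounded. As in Lemma~\ref{l.compact}, this gives $u(-\infty)=1$ and $u(+\infty)=0$. By (U), $u_L\to u$ uniformly, and so $v_L'\to v'$ uniformly by~\eqref{e.kernel}. Passing to the limit in~\eqref{e.first} and~\eqref{e.second} yields~\eqref{e.exist}.\qed

\end{document}
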